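\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cO}{{\cal O}}
\newcommand{\mg}{m_{3/2}^2}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Moduli Self-Fixing in the Bulk}\\[10mm]
{\small\bf Abstract}\\[5mm]
\begin{minipage}{15cm}
\small
Towers of states cut off at the species scale have been argued to fix no-scale moduli at the {\it desert points} of moduli space, by extrapolating a one-modulus estimate valid at large field. Keeping the same cut-off prescription, we obtain the K\"ahler potential of the towers directly in the bulk and study the full ${\cal N}=1$ supergravity potential. For any number of moduli and any spectrum of chiral multiplets obeying a mild threshold condition, we prove that the tower potential vanishes where no state lies below the cut-off and is strictly positive around that locus. This also lifts flat directions with vanishing auxiliary fields, and we compute the resulting masses. We then allow for arbitrary duality invariant corrections to the K\"ahler potential. Although the flux breaks the duality, an exact identity forces any vacuum at a fixed point of order three to be Minkowski. For three equivalent tori, one real condition makes $U_i=e^{i\pi/3}$ a Minkowski extremum to all orders, and one inequality decides its stability. We also show that a duality invariant correction cannot give a one-loop potential which is positive everywhere. As an illustration, with a model for the species scale, all seven untwisted moduli of a tadpole-free MSSM-like orientifold are fixed.
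\end{minipage}
\end{center}

\newpage
\tableofcontents

\section{Introduction}
\label{intro}

Fluxes can fix a large fraction of the moduli of a string compactification, but in vacua of the GKP type \cite{GKP} the fields which break supersymmetry remain as flat directions. These {\it no-scale moduli} are usually lifted by a non-perturbative superpotential \cite{KKLT,LVS}, or else by perturbative corrections to the K\"ahler potential \cite{vGH,BHK}. Such constructions operate at large moduli. Much less is known about the interior of moduli space.

Casas and Ib\'a\~nez \cite{CI} proposed that in the interior the no-scale moduli fix themselves. Each modulus comes with a tower of states, and summing the tower up to the field dependent species scale $\Lambda$ \cite{Dvali,HVWW} led them to
\beq
\delta V\ \sim\ g^2\,\mg M_{\rm P}^2\ g^{i\bar i}\,\frac{\partial_i\Lambda\,\partial_{\bar i}\Lambda}{\Lambda^2}\ ,
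\label{CIpot}
\eeq
with $g$ the 4d string coupling. This has Minkowski minima at the {\it desert points} \cite{LMVV,HVWW}, where $\Lambda$ is largest. The proposal is reviewed in \cite{Ibanez}, and we know of no later derivation. Several questions were left open. Eq.(\ref{CIpot}) is computed at large field, and its validity in the bulk is assumed. No K\"ahler potential is known to produce it. It is obtained one modulus at a time, and only for moduli which break supersymmetry. Finally, the minima lie where further corrections are large. Here one cannot invoke the familiar fact that self-dual points are extrema \cite{FILQ,CHV,MV}, because that requires a duality covariant superpotential. In a no-scale flux vacuum $\mg$ falls as a power of the saxions and is not invariant.

In this paper we address these questions. Our results are the following.

{\it i)} With the cut-off prescription of \cite{CI}, self-fixing can be proven in the bulk, for any number of moduli and without expanding the supergravity potential in the loop correction. The towers surround the desert with a positive barrier, and this barrier acts also on moduli which do not break supersymmetry.

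{\it ii)} If the tower is parametrised by the number of species $N$, the potential near the desert point is
\beq
V\ =\ V_0\ +\ \frac{g^2\Lambda^2\,\mg}{8\pi^2p^2}\Big(\,|N_v|^2+(N-N_d)\,N_{v\bar v}\Big)+\dots
\label{intromass}
\eeq
Here $V_0$ is the classical potential, $p$ the density parameter of the tower, $N_d$ the value of $N$ at the desert point, and $v$ the goldstino direction. For one modulus the first term in brackets has the structure of (\ref{CIpot}). The second is absent from (\ref{CIpot}), and gives a mass to every modulus.

{\it iii)} At the fixed point of a duality of order three, any duality invariant K\"ahler potential gives
\beq
v^i\partial_iV\ =\ 2V\ .
\label{introid}
\eeq
This uses no cut-off and no loop expansion. A vacuum at such a point is therefore necessarily Minkowski. For three equivalent tori we obtain a converse and the exact masses.

{\it iv)} The positivity is necessarily local. At fixed $g$, an everywhere positive expression like (\ref{CIpot}) cannot come from a modular invariant K\"ahler correction of moderate growth.

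Results {\it i)} and {\it ii)} hold within a cut-off prescription, as does (\ref{CIpot}), and are not computations of string amplitudes. Results {\it iii)} and {\it iv)} are independent of that prescription.

The rest of the paper is organised as follows. In section \ref{sec2} we obtain the K\"ahler potential of a tower and an exact formula for the scalar potential. In section \ref{sec3} we establish the self-fixing and compute the masses. Section \ref{sec4} deals with dualities and higher corrections. In section \ref{sec5} we apply the results to $\mathbb Z_2\times\mathbb Z_2$ orientifolds, and section \ref{sec6} contains some final comments. Two estimates are left for the appendix.

\section{Towers and the one-loop K\"ahler potential}
\label{sec2}

We set $M_{\rm P}=1$, so that $\Lambda^2=1/N$. We start from a K\"ahler function $G_0=K_0+\log|W|^2$ with $W\neq0$, metric $g^0_{i\bar j}$ and potential $V_0$. The indices run over all the light chiral fields. In a GKP-like vacuum $V_0\geq0$, and $V_0$ vanishes on a classical moduli space.

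\subsection{The contribution of a tower}

We take over the prescription of \cite{CI}. The towers consist of chiral multiplets with field dependent masses $m_a$, the cut-off is $\Lambda$, and states above it are left out of the loop. We assume $m_{3/2}\ll m_a,\Lambda$, so that the towers act on the moduli through the two-derivative action.

A chiral multiplet of mass $m$ contributes to the K\"ahler potential \cite{GRU,Brignole}
\beq
-\frac{\Lambda^2}{32\pi^2}\,\big(x\log x+Ax+B\big)\ ,\qquad x=\frac{m^2}{\Lambda^2}\ .
\label{oneK}
\eeq
The constants $A,B$ multiply the local terms $m^2$ and $\Lambda^2$ and depend on the regulator. The cited references have $A=-1$ and omit $B$, which plays no role for a constant cut-off. Since (\ref{oneK}) is homogeneous of degree two in the mass scales, in supergravity it is a shift of $K$, see also \cite{BPR}.

The prescription determines both constants. We must set (\ref{oneK}) to zero for $x\geq1$. The K\"ahler metric then has delta function singularities on the wall $x=1$, unless (\ref{oneK}) and its first derivative vanish there. This requires $A=-1$ and $B=1$. Summing over the towers, $G=G_0+k$ with
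\beq
k\ =\ -h\sum_a\varphi(x_a)\ ,\qquad x_a=\frac{m_a^2}{\Lambda^2}\ ,\qquad h=\frac{g^2\Lambda^2}{32\pi^2}\ ,
\label{ktower}
\eeq
where $\varphi(x)=x\log x-x+1$ for $x<1$ and $\varphi=0$ otherwise. We have included the loop-counting factor $g^2$ used in \cite{CI}. Except in the large moduli limit, all we need is that $h$ be smooth and positive.

Terms of order $\Lambda^2$ depend on the shape of the cut-off, see e.g. \cite{Michinobu}. We therefore allow for any average of sharp cut-offs, which amounts to taking
\beq
\varphi(x)=\int_x^\infty dt\,(t-x)\,\frac{\chi(t)}{t}\ ,\qquad \varphi''(x)=\frac{\chi(x)}{x}\ .
\label{profile}
\eeq
The profile $\chi$ is non-increasing with $\chi(0)=1$. Except in section \ref{sec33}, it is continuous and positive for $t<1$, and zero for $t\geq1$. The sharp cut-off has $\chi=1$ for $t<1$.

As in the derivation of (\ref{CIpot}), only tower states run in this loop. Loops of massless fields and $\alpha'$ corrections will be counted as part of $G_0$ in section \ref{sec31}, and as part of a general $k$ in section \ref{sec4}.

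\subsection{The scalar potential}

Let us define the goldstino vector $v^i=g_0^{i\bar j}\partial_{\bar j}G_0$, so that $V_0=e^{G_0}(g^0_{i\bar j}v^i\bar v^{\bar j}-3)$. For a real function $f$ we write
\beq
f_v=v^i\partial_if\ ,\qquad f_{v\bar v}=v^i\bar v^{\bar j}\partial_i\partial_{\bar j}f\ ,\qquad \cL f=2\,\re f_v-f_{v\bar v}\ .
\eeq
The corrected metric is $g_{i\bar j}=g^0_{i\bar j}+k_{i\bar j}$, and we assume throughout that it is positive. One has
\beq
G_{\bar j}=g_{i\bar j}v^i+r_{\bar j}\ ,\qquad r_{\bar j}\equiv k_{\bar j}-v^ik_{i\bar j}\ .
\eeq
Taking the norm with the corrected metric,
\beq
g^{i\bar j}G_iG_{\bar j}=\big(g^0_{i\bar j}v^i\bar v^{\bar j}+k_{v\bar v}\big)+\big(2\,\re k_v-2k_{v\bar v}\big)+|r|^2\ ,
\eeq
with $|r|^2=g^{i\bar j}r_ir_{\bar j}$. Thus for any $k$, with $\mg=e^G$,
\beq
V\ =\ e^kV_0\ +\ \mg\,\big(\cL k+|r|^2\big)\ .
\label{exact}
\eeq
The term $\cL k$ is the usual first order correction, see e.g. \cite{vGH,CCQ}. The use of (\ref{exact}) is that the remainder is a square, so that a lower bound on $\cL k$ bounds the full potential. Note that the metric correction $k_{v\bar v}$ enters with a minus sign, and that it is not the only term. The potential cannot be obtained just by multiplying $\delta g_{i\bar j}$ by the auxiliary fields.

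\subsection{A reference model}
\label{sec23}

Our main example has three no-scale moduli $U_i$ with saxions $u_i={\rm Im}\,U_i$, a constant superpotential and $K_0=-\sum_i\log u_i$. Then $v^i=-2iu_i$. Around $\rho=e^{i\pi/3}$ we use the coordinates $w_i=(\rho-U_i)/(U_i-\bar\rho)$, in which, up to a constant,
\beq
G_0=-\sum_i\log(1-|w_i|^2)+\log\Big|\prod_i(1+w_i)\Big|^2\ .
\label{disc}
\eeq
At $w=0$ the metric is the identity and $v=(1,1,1)$. The SL$(2,\mathbb Z)$ stabiliser of $\rho$ acts as $w_i\to\omega w_i$, with $\omega=e^{2\pi i/3}$. It preserves the first term in (\ref{disc}) but not the second.

For the number of species we take the toroidal expression \cite{BCOV,HVWW,CI},
\beq
N={\rm const}+\sum_if(U_i)\ ,\qquad f(U)=-6\log\big(2u|\eta(U)|^4\big)\ .
\label{Ntorus}
\eeq
The function $f$ is modular invariant and obeys $\Delta f=6$, where $\Delta=4u^2\partial_U\partial_{\bar U}=(1-|w|^2)^2\partial_w\partial_{\bar w}$. Together with the $\mathbb Z_3$ symmetry this gives
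\beq
N=N_d+6\sum_i|w_i|^2+\cO(w^3)\ .
\label{Nexp}
\eeq

\section{Scalar potential around the desert}
\label{sec3}

\subsection{A general spectrum}
\label{sec31}

Let us call the {\it desert} $\cD$ the set of points where $x_a\geq1$ for all $a$, so that no tower state is below the cut-off. On $\cD$ one has $V=V_0$. We consider a compact subset $\cC\subset\cD$, around which the masses are smooth and only finitely many states come close to the cut-off. We require that, at each point of $\cC$, every state with $x_a=1$ satisfies the {\it threshold condition}
\beq
(x_a)_v\neq0\qquad{\rm or}\qquad (x_a)_{v\bar v}<0\ .
\label{T}
\eeq
In words, a state which is about to enter the effective theory must couple to the goldstino direction. We impose no condition on $V_0$ for the moment.

The contribution of one state to $\cL k$ is
\beq
\cL\big[-h\varphi(x)\big]=h\Big\{\varphi''|x_v|^2+\varphi'\big[x_{v\bar v}+2\,\re(\sigma x_v)\big]-\varphi\,\frac{\cL h}{h}\Big\}\ ,\qquad \sigma=\frac{\overline{h_v}}{h}-1\ .
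\label{onestate}
\eeq
The first term is positive, while the others have no definite sign. Consider a state below the cut-off and let $\delta=1-x>0$. Both $\varphi''$ and $|\varphi'|=-\varphi'$ are non-increasing, and $\varphi(1)=\varphi'(1)=0$. Integrating from $x$ to $1$ one finds
\beq
\varphi\ \leq\ \delta\,|\varphi'|\ ,\qquad |\varphi'|\ \leq\ \delta\,\varphi''\ .
\label{hier}
\eeq
We also have $2|\sigma||x_v|\leq|x_v|^2/(2\delta)+2|\sigma|^2\delta$. Inserting these in (\ref{onestate}),
\beq
\cL\big[-h\varphi(x)\big]\ \geq\ h|\varphi'|\,\Big\{\frac{|x_v|^2}{2\delta}-x_{v\bar v}-\Big(2|\sigma|^2+\frac{|\cL h|}{h}\Big)\delta\Big\}\ .
\eeq
Since $k\leq0$, eq.(\ref{hier}) further gives $|e^k-1|\leq|k|\leq h\sum_a\delta_a|\varphi'(x_a)|$. We now use (\ref{exact}) and drop $|r|^2$. In a neighbourhood of $\cC$ we obtain
\beq
V-V_0\ \geq\ h\,\mg\sum_{x_a<1}|\varphi'(x_a)|\,\Big\{\frac{|(x_a)_v|^2}{2\delta_a}-(x_a)_{v\bar v}-C\delta_a\Big\}\ ,
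\label{bound}
\eeq
for some constant $C$.

Near a given point of $\cC$, only the states with $x_a=1$ at that point appear in the sum, and for them $\delta_a\to0$. If $(x_a)_v\neq0$, the first term in the bracket diverges to $+\infty$. Otherwise the second term is strictly positive by (\ref{T}), and the first is non-negative. In both cases the bracket exceeds a positive constant near the point. Covering $\cC$ by finitely many such neighbourhoods, we arrive at our first result.

\medskip
\noindent{\it Under the threshold condition (\ref{T}), there is a constant $c>0$ such that in a neighbourhood of $\cC$}
\beq
V\ \geq\ V_0+c\sum_a|\varphi'(x_a)|\ .
\label{main}
\eeq
{\it Thus $V=V_0$ in the desert, and $V>V_0$ at all nearby points outside it.}
\medskip

No large moduli limit has been taken, and nothing has been assumed about the structure of the towers. Let us spell out two consequences.

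{\it i) GKP-like vacua.} Suppose that $V_0\geq0$, and let $\cC$ be a compact, isolated component of the intersection of $\cD$ with the classical moduli space. Then $V=0$ on $\cC$ and $V>0$ at every other point of a neighbourhood. All the moduli are confined to $\cC$. If $\cC$ is a point, it is a strict Minkowski minimum. If $\cC$ is larger, the directions inside it remain flat.

{\it ii) General $G_0$.} Let now $G_0$ include massless loops and any other smooth corrections, and let $\cC$ be a compact, isolated component of $\cD$. On the boundary of a small compact neighbourhood of $\cC$, eq.(\ref{main}) gives $V-V_0\geq\beta$ for some $\beta>0$. For a continuous profile, $V$ then has a minimum in the interior whenever $V_0$ varies by less than $\beta$ over the neighbourhood. For the sharp cut-off one can say more, if all threshold states have $(x_a)_v\neq0$. In that case $|\varphi'|=-\log x\geq\delta$, and (\ref{bound}) shows that $V-V_0$ jumps by a finite positive amount on leaving $\cC$. The minimum of $V_0$ over $\cC$ is then a local minimum of $V$, whatever the size of the other corrections. Its energy, however, need not vanish.

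\subsection{Masses from the species scale}
\label{sec32}

We now use the sharp cut-off and the tower of \cite{CI}, with masses $m_j^2=j^{2/p}m_0^2$ for $j\geq1$ and $p$ finite. As in that reference, we trade $m_0$ for the species scale. If there are $N_0$ light species, the counting relation is $N=N_0+(\Lambda/m_0)^p$, and hence
\beq
x_j=(j/\nu)^{2/p}\ ,\qquad \nu=N-N_0\ .
\label{xj}
\eeq
The desert is $N\leq N_0+1$. Following the picture in \cite{Ibanez}, we assume that the tower empties precisely at the desert point $z_d$, so that $N_d=N_0+1$. We take $z_d$ to be a non-degenerate minimum of $N$ lying on the classical moduli space. Then $N_{v\bar v}>0$, and the threshold condition holds automatically.

Let $n=N-N_d$. For $0\leq n<1$ only the first level contributes, with $x_1=(1+n)^{-2/p}$. Since $\varphi=\frac12(1-x)^2+\dots$, we get
\beq
k=-\frac{2h}{p^2}\,n^2+\cO(n^3)\ .
\label{kquartic}
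\eeq
This is quartic in $z-z_d$. Hence $k_v$ is of third order and $|r|^2$ of fourth order, and (\ref{exact}) gives
\beq
V=V_0+\frac{4h}{p^2}\,\mg\,\Big(|N_v|^2+n\,N_{v\bar v}\Big)+\cO(|z-z_d|^3)\ ,
\label{mass}
\eeq
which is eq.(\ref{intromass}). The metric at $z_d$ is uncorrected.

The term $|N_v|^2$ can lift at most one complex direction. The term $nN_{v\bar v}$ is a positive multiple of the full Hessian of $N$. We conclude that {\it every modulus is massive, whether or not its auxiliary field vanishes}. That quartic terms in $K$ can stabilise a no-scale Minkowski vacuum was noticed long ago in \cite{EKN}, where they were put in by hand. Here their location, sign and size follow from the tower.

The same K\"ahler potential has the expected behaviour at large moduli. In the reference model, with $g^2\propto(u_1u_2u_3)^{-1/2}$, we show in the appendix that
\beq
k\ \to\ -\frac{g^2}{8\pi^2(p+2)^2}\ ,\qquad V\ \to\ \frac{3\,g^2\,\mg}{32\pi^2(p+2)^2}\ .
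\label{plateau}
\eeq
The first limit has the form $\delta K\propto e^{2\phi_4}$ of the ${\cal N}=1$ string loop corrections discussed in \cite{HK}. The second is the positive asymptotic term of \cite{CI}. Thus one function $k$ accounts both for the desert minimum and for the runaway.

\subsection{A proper time cut-off}
\label{sec33}

One may worry that these results depend on a state sitting exactly at the cut-off. Let us then consider $\chi(t)=e^{-t}$, for which $\varphi(x)=\int_1^\infty ds\,s^{-2}e^{-sx}$. This is a proper time cut-off on the K\"ahler potential, and now every state contributes. We keep only the no-scale moduli, so that $V_0=0$.

Write $x_a=\alpha\,\xi_a(z)$ with $\min_a\xi_a(z_d)=1$, so that $\alpha$ is the squared gap in units of the cut-off. Let ${\cal A}$ be the set of lightest states at $z_d$ which have $(\xi_a)_v\neq0$. We assume that the origin lies in the interior of the convex hull of the gradients $\nabla\xi_a(z_d)$, $a\in{\cal A}$. This says that one of these states becomes lighter in any direction, so that $z_d$ is a desert point in the sense of a maximal gap \cite{LMVV}.

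We use real coordinates and set $z=z_d+y/\alpha$. At large $\alpha$ the first term in (\ref{onestate}) dominates. Under a convergence assumption stated in the appendix,
\beq
V=\alpha e^{-\alpha}\,\big(h\,\mg\big)_{z_d}\Big[\sum_{a\in{\cal A}}|(\xi_a)_v|^2\,e^{-y\cdot\nabla\xi_a}+\cO(1/\alpha)\Big]\ .
\label{proper}
\eeq
The coefficients are evaluated at $z_d$. The error is uniform for bounded $y$, together with its first two derivatives.

The gradients span all directions, so the sum has a positive definite Hessian. By the convex hull condition it also grows without bound in every direction. It therefore has a unique, non-degenerate minimum, which persists by the implicit function theorem. Thus {\it for all sufficiently large $\alpha$ there is a minimum within $\cO(1/\alpha)$ of the desert point, with all moduli massive and $V>0$}. No tuning is involved. The energy is exponentially small, and is suppressed by $1/\alpha^2$ relative to the squared masses.

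\section{Dualities and corrections to all orders}
\label{sec4}

We now drop any assumption about the origin of $k$. We keep only the no-scale moduli and take the superpotential to be uncorrected. For $m_{3/2}\ll\Lambda$ the K\"ahler potential is that of the vacuum without flux. It is then invariant under the dualities of that vacuum, even though $W$ is not. We also assume that no extra states become massless at the point of interest, so that $k$ is smooth.

\subsection{An exact identity}

Consider any no-scale model, with any number of moduli, and a duality which acts around its fixed point as $w^i\to\omega w^i$. We write $G=\cK+\log|W|^2$ with $\cK$ invariant, as in (\ref{disc}), and normalise $W(0)=1$. An invariant monomial of degree $(m,\bar m)$ in $(w,\bar w)$ has $m\equiv\bar m$ mod 3. Hence, whatever the corrections,
\beq
\cK=\cK(0)+g_{i\bar j}w^i\bar w^{\bar j}+\big(c_{ijl}w^iw^jw^l+{\rm c.c.}\big)+\cO(w^4)\ .
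\eeq
Neither $e^{\cK}$ nor the metric has a linear term, and
\beq
D_iW=W_i+W_{ij}w^j+g_{i\bar j}\bar w^{\bar j}+\cO(w^2)\ .
\eeq
Let $\hat v^i=g^{i\bar j}\overline{W_j}$ be the corrected goldstino vector at the origin. Expanding $V=e^{\cK}(g^{i\bar j}D_iW\overline{D_jW}-3|W|^2)$ to first order, we find at $w=0$
\beq
V=\mg\,\big(W_i\hat v^i-3\big)\ ,\qquad \partial_iV=\mg\,\big(W_{ij}\hat v^j-2W_i\big)\ .
\label{jet}
\eeq
These formulae apply in particular at tree level, where $\hat v=v$ and $V$ vanishes identically. Therefore $W_iv^i=3$ and $W_{ij}v^j=2W_i$. Contracting the second equation in (\ref{jet}) with $v^i$ we obtain
\beq
v^i\partial_iV=\mg\,\big(2W_j\hat v^j-6\big)=2V\ ,
\eeq
which is eq.(\ref{introid}). All the unknown corrections have dropped out. We conclude that {\it a vacuum at a fixed point of order three has exactly zero energy}. Corrections cannot turn it into a dS or AdS vacuum while leaving it in place.

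There is a converse. Suppose that $\cK$, its tree level part and $W$ share a group of linear symmetries whose only invariant direction is $v$. Permutations of the three tori are an example. Then $\hat v=v/\kappa$ with $\kappa=1+k_{v\bar v}/3$, and (\ref{jet}) becomes
\beq
V=3\mg\Big(\frac1\kappa-1\Big)\ ,\qquad \partial_iV=\frac23\,W_i\,V\ .
\label{converse}
\eeq
Thus {\it the single real condition $k_{v\bar v}=0$ sets to zero both the vacuum energy and all the tadpoles}.

\subsection{The exact masses}

In the reference model, the most general $k$ invariant under SL$(2,\mathbb Z)^3$ and permutations has the expansion
\beq
k=k_0+a\sum_i|w_i|^2+2\,\re\Big(b\sum_iw_i^3\Big)-c_1\sum_i|w_i|^4-c_2\sum_{i<j}|w_iw_j|^2+\cO(w^5)\ .
\label{kgen}
\eeq
Here $\kappa=1+a$, so the origin is an extremum if and only if $a=0$. In that case $r=\cO(w^2)$, and (\ref{exact}) gives
\beq
V=\mg\Big[(4c_1+c_2)\sum_i|w_i|^2+c_2\Big|\sum_iw_i\Big|^2+6\,\re\Big(b\sum_iw_i^2\Big)\Big]+\cO(w^3)\ .
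\eeq
A real rotation separates the goldstino direction from the two transverse ones, and preserves $\sum_iw_i^2$. The six squared masses are then
\beq
\frac{m_\parallel^2}{\mg}=4c_1+4c_2\pm6|b|\ ,\qquad \frac{m_\perp^2}{\mg}=4c_1+c_2\pm6|b|\quad({\rm twice})\ .
\label{exactmass}
\eeq
These are exact in $b,c_1,c_2$. In summary, {\it $U_i=\rho$ is a vacuum with all moduli massive if and only if}
\beq
a=0\qquad{\it and}\qquad 4c_1+\min(c_2,4c_2)>6|b|\ ,
\label{iff}
\eeq
{\it and it is then Minkowski.} The inequality includes the known curvature condition along the goldstino \cite{GRS}, and is here also sufficient. If it holds and $a$ is small, the implicit function theorem gives a minimum at $w=\cO(a)$ with $V=-3a\,\mg+\cO(a^2)$. The distance to the desert point is thus tied to the cosmological constant.

Let us apply this to three cases.

{\it i)} The tower of section \ref{sec32}, at fixed $g$, has $a=b=0$ and $c_2=2c_1=144h/p^2$, by (\ref{Nexp}) and (\ref{kquartic}). It satisfies (\ref{iff}). Further invariant corrections which respect the inequality can move the vacuum only through the number $a$.

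{\it ii)} The K\"ahler potential $k=-\epsilon\log N$, suggested in \cite{CI} for fixed $g$, has $a=-6\epsilon/N_d\neq0$. By (\ref{converse}) the desert point has positive energy and is not an extremum. So this choice does not realise (\ref{CIpot}) in the bulk.

{\it iii)} Eq.(\ref{CIpot}) treats $U=i$ on the same footing as $U=\rho$. At $U_i=i$ the stabiliser only flips the sign of the corresponding disc coordinates, and $k$ may contain a term $\re(b'\sum_iw_i^2)$. This adds $b'w_i$ to $D_iW$, so that $\partial_iV=\mg\,[(2+b')/\kappa-2]$. A Minkowski vacuum now needs $b'=0$ in addition to $\kappa=1$. Only the order three point is protected.

\subsection{Positivity cannot be global}

One could hope to extend the positivity of section \ref{sec3} to the whole of moduli space. Consider in the reference model a smooth SL$(2,\mathbb Z)^3$ invariant $k$, whose gradient is bounded in the tree level metric. This includes $k=-\epsilon\log N$. Suppose that its one-loop potential $\mg\,\cL k$ is non-negative for all $U_i$ in the upper half plane.

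Let $\gamma$ be a duality transformation. By invariance, the value of $\cL k$ at $\gamma U$ equals its value at $U$ computed with the rotated vector
\beq
v^i=-2iu_i\,\zeta_i\ ,\qquad \zeta_i=\frac{U_i+q_i}{\bar U_i+q_i}\ ,
\eeq
where $q_i\in\mathbb Q\cup\{\infty\}$ is the ratio of the lower entries of the $i$-th matrix. These phases are dense in $U(1)^3$, so by continuity $\cL k\geq0$ for all phases. Averaging over them gives $-\sum_i\Delta_ik\geq0$.

Now integrate over the product of fundamental domains, truncated at $u_i\leq Y$. The result is a boundary term, which is $\cO(1/Y)$ because $u_i\partial_{u_i}k$ is bounded. Hence $\sum_i\Delta_ik=0$ everywhere. At each point, $\cL k$ is then a non-negative function of the phases with zero average, and so it vanishes. Its Fourier coefficient along $\zeta_i$ is $-2iu_i\partial_ik$. Therefore $k$ is constant.

We conclude that {\it any non-constant correction of this kind gives a one-loop potential which is negative somewhere}. In particular it cannot give a positive, modular invariant $V/\mg$, such as (\ref{CIpot}) at fixed $g$. The negative region may lie outside the fundamental domain, since the flux distinguishes between dual images.

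\section{Moduli fixing in $\mathbb Z_2\times\mathbb Z_2$ orientifolds}
\label{sec5}

\subsection{Three no-scale moduli}

The reference model describes the untwisted complex structure moduli of the Type IIA $\mathbb Z_2\times\mathbb Z_2$ orientifold, once fluxes have fixed the remaining fields \cite{CFI}. The dependence of $N$ on these moduli is not known in general, and we use (\ref{Ntorus}) as a model. For the tower of section \ref{sec32}, eq.(\ref{mass}) gives
\beq
m_\perp^2=\frac{27\,g^2}{2\pi^2p^2N_d}\ \mg\ ,\qquad m_\parallel^2=2m_\perp^2\ ,
\eeq
for four and two real scalars respectively. The ratio does not depend on $p$, $g$ or $N_d$.

We can also avoid the parametrisation (\ref{xj}) altogether. Take a lattice of states for each torus, with $m^2=\mu^2|l_1+l_2U_i|^2/u_i$ and constant $\mu$. The integer pairs $(l_1,l_2)\neq0$ are counted up to sign. At $\rho$ each torus has three lightest states, for which
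\beq
x_{i,l}=\alpha\,\frac{N}{N_d}\,\frac{|1+\omega^lw_i|^2}{1-|w_i|^2}=\alpha\,\big(1+2\,\re(\omega^lw_i)+\cO(w^2)\big)\ ,\qquad l=0,1,2\ .
\eeq
They have $|x_v|=\alpha$ at the origin, so that (\ref{T}) holds. Note that $\min_l\re(\omega^lw)\leq-|w|/2$. For $\alpha=1$ the origin is therefore an isolated point of the desert, and by (\ref{main}) a strict Minkowski minimum. For $\alpha$ slightly larger, the moduli are confined to a region of size $\cO(\alpha-1)$.

With the proper time cut-off, the sum in (\ref{proper}) is
\beq
\sum_{i,l}e^{-2\alpha\re(\omega^lw_i)}=9+3\alpha^2\sum_i|w_i|^2+\dots
\eeq
At large $\alpha$ the minimum is at $w=\cO(\alpha^{-2})$, with $V\simeq9h\alpha e^{-\alpha}\mg$. All six scalars have mass $m\simeq\alpha H$, where $H^2=V/3$.

\subsection{A model with an MSSM-like spectrum}

Consider finally the three-generation model of \cite{MS}, with the fluxes of appendix B of \cite{CI}. All RR tadpoles cancel, and
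\beq
W=8\,(S-T_1T_2T_3)\ .
\eeq
With the standard logarithmic K\"ahler potential for the seven moduli $S,T_i,U_i$, the classical potential is
\beq
V_0=64\,e^{K_0}\Big(|\bar S-T_1T_2T_3|^2+\sum_i|S-\bar T_iT_jT_l|^2\Big)\ ,
\eeq
where $i,j,l$ are distinct. It vanishes only if all the products $T_jT_l$ are real. This forces $T_i=it_i$ and $S=it_1t_2t_3$. The three $t_i$ are flat directions with vanishing auxiliary fields, and the mechanism of \cite{CI} leaves them unfixed.

Let us add $\sum_if(T_i)$ to the species number (\ref{Ntorus}). One has
\beq
\frac{d}{dt}f(it)=-\frac6t+2\pi E_2(it)\ ,\qquad E_2(it)=1-24\sum_{j\geq1}\sigma_1(j)\,e^{-2\pi jt}\ .
\eeq
Both terms increase with $t$, and their sum vanishes at $t=1$ by modular invariance. On the classical moduli space, $N$ thus has a strict minimum at
\beq
S=T_i=i\ ,\qquad U_i=\rho\ .
\label{MSSMpoint}
\eeq
This is the desert point of the flux vacuum, and we assume as before that the tower empties there. At this point $\partial N=0$ and $v$ lies along the $U_i$, so that $N_{v\bar v}=18$ and (\ref{T}) holds. By (\ref{main}), {\it the point (\ref{MSSMpoint}) is a strict Minkowski minimum for all fourteen real untwisted scalars}. The $t_i$ are lifted by the term $nN_{v\bar v}$ in (\ref{mass}). There is no conflict with the remark on $U=i$ in section \ref{sec4}, since the $T_i$ are not no-scale moduli and their axions are fixed by the flux.

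This example illustrates the mechanism, but it is not a controlled string vacuum. The dilaton is of order one and $m_{3/2}$ is close to the string scale. We have also ignored twisted and open string moduli, as well as the D-terms of the branes.

\section{Discussion}
\label{sec6}

In this paper we have derived moduli self-fixing from a K\"ahler potential defined throughout the bulk. The mechanism is the convexity of the threshold function. A state which has just dropped below the species scale raises the energy, and so the desert is surrounded by a barrier. The argument applies to any number of moduli, it reaches flat directions which do not break supersymmetry, and it gives the masses. The central claim of \cite{CI} thus holds in a stronger form, although the potential itself differs from (\ref{CIpot}).

The results of section \ref{sec3} rest on the cut-off prescription. Terms of order $\mg\Lambda^2$ are sensitive to the UV completion, and a regulator outside the class (\ref{profile}) could change their sign near threshold. Vector multiplets contribute with the opposite sign \cite{GRU,Brignole}, so chiral multiplets must dominate there. Moreover, the vanishing of the energy is a property of the tower contribution alone. Massless loops will in general shift it, and we do not claim to solve the cosmological constant problem. For the same reason, the small positive energy of section \ref{sec33} should not be read as a dS vacuum of string theory.

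Section \ref{sec4} shows how much the UV completion can change. At a point of order three, the duality makes a vacuum Minkowski even though the flux breaks it. For three equivalent tori, the existence and stability of that vacuum depend only on the four coefficients $a,b,c_1,c_2$ in (\ref{kgen}). Computing them in an explicit orientifold would decide whether self-fixing takes place there.

\appendix

\section{Two estimates}

\subsection{Large moduli}

For the tower (\ref{xj}) with the sharp cut-off,
\beq
k=-\frac{g^2}{32\pi^2}\,\frac{\nu}{N}\,\Psi(\nu)\ ,\qquad \Psi(\nu)=\frac1\nu\sum_{j<\nu}P(j/\nu)\ ,\qquad P(s)=\varphi(s^q)\ ,
\eeq
with $q=2/p$. This is a Riemann sum, so as $\nu\to\infty$
\beq
\Psi\to\int_0^1P\,ds=1-\frac{1}{q+1}-\frac{q}{(q+1)^2}=\frac{4}{(p+2)^2}\ .
\eeq
Acting with $\nu\partial_\nu$ replaces $P$ by $-(sP)'$. The first two logarithmic derivatives of $\Psi$ therefore tend to $-P(1)$ and $P(1)+P'(1)$, which both vanish.

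For (\ref{Ntorus}), the quantities $(\log N)_v$ and $(\log N)_{v\bar v}$ are bounded at large $u_i$. To leading order $\cL$ then acts only on $g^2$. On a function of the saxions which is homogeneous of degree $d$ one has $k_v=-d\,k$ and $k_{v\bar v}=d(d-1)k$, so that $\cL k=-d(d+1)k$. For $d=-3/2$ this is $-3k/4$. Since $|r|^2=\cO(g^4)$, eq.(\ref{plateau}) follows.

\subsection{The proper time expansion}

We take $h$ and the $\xi_a$ to be independent of $\alpha$. We assume that $\sum_ae^{-\xi_a(z_d)/2}$ converges, and that the first four derivatives of $\log\xi_a$ are bounded near $z_d$, uniformly in $a$. Both assumptions hold for the lattice spectrum of section \ref{sec5}.

At large $x$,
\beq
\varphi^{(j)}(x)=(-1)^j\,\frac{e^{-x}}{x}\,\big(1+\cO(1/x)\big)\ .
\eeq
The first term in (\ref{onestate}) equals $h\alpha e^{-\alpha\xi}|\xi_v|^2/\xi$, and the others are $\cO(e^{-\alpha\xi})$. For the lightest states and bounded $y$, one has $\alpha\xi_a=\alpha+y\cdot\nabla\xi_a+\cO(1/\alpha)$. The heavier states have $\xi_a\geq1+2\epsilon_0$ near $z_d$ for some $\epsilon_0>0$, and by our assumptions they add up to $\cO(e^{-\alpha(1+\epsilon_0)})$. Finally $|r|^2=\cO(\alpha^2e^{-2\alpha})$ and $e^k=1+\cO(e^{-\alpha})$. A derivative with respect to $y$ is $\alpha^{-1}\partial_z$ and does not worsen any of these estimates. This establishes (\ref{proper}).

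\begin{thebibliography}{99}
\small

\bibitem{GKP} S.~B.~Giddings, S.~Kachru and J.~Polchinski, {\it Hierarchies from fluxes in string compactifications}, hep-th/0105097.

\bibitem{KKLT} S.~Kachru, R.~Kallosh, A.~Linde and S.~P.~Trivedi, {\it De Sitter vacua in string theory}, hep-th/0301240.

\bibitem{LVS} V.~Balasubramanian, P.~Berglund, J.~P.~Conlon and F.~Quevedo, {\it Systematics of moduli stabilisation in Calabi-Yau flux compactifications}, hep-th/0502058.

\bibitem{vGH} G.~von Gersdorff and A.~Hebecker, {\it K\"ahler corrections for the volume modulus of flux compactifications}, hep-th/0507131.

\bibitem{BHK} M.~Berg, M.~Haack and B.~K\"ors, {\it On volume stabilization by quantum corrections}, hep-th/0508171.

\bibitem{CI} G.~F.~Casas and L.~E.~Ib\'a\~nez, {\it Moduli self-fixing}, arXiv:2507.05345.

\bibitem{Dvali} G.~Dvali, {\it Black holes and large N species solution to the hierarchy problem}, arXiv:0706.2050.

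\bibitem{HVWW} D.~van de Heisteeg, C.~Vafa, M.~Wiesner and D.~H.~Wu, {\it Moduli-dependent species scale}, arXiv:2212.06841.

\bibitem{LMVV} C.~Long, M.~Montero, C.~Vafa and I.~Valenzuela, {\it The desert and the swampland}, arXiv:2112.11467.

\bibitem{Ibanez} L.~E.~Ib\'a\~nez, {\it Some properties and uses of the species scale}, arXiv:2604.27835.

\bibitem{FILQ} A.~Font, L.~E.~Ib\'a\~nez, D.~L\"ust and F.~Quevedo, {\it Supersymmetry breaking from duality invariant gaugino condensation}, Phys.\ Lett.\ B {\bf 245} (1990) 401.

\bibitem{CHV} S.~Chen, D.~van de Heisteeg and C.~Vafa, {\it Symmetries and M-theory-like vacua in four dimensions}, arXiv:2503.16599.

\bibitem{MV} A.~Mohseni and C.~Vafa, {\it Symmetry points of ${\cal N}=1$ modular geometry}, arXiv:2510.19927.

\bibitem{GRU} M.~T.~Grisaru, M.~Ro\v cek and R.~von Unge, {\it Effective K\"ahler potentials}, hep-th/9605149.

\bibitem{Brignole} A.~Brignole, {\it One-loop K\"ahler potential in non-renormalizable theories}, hep-th/0001121.

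\bibitem{BPR} J.~Bagger, E.~Poppitz and L.~Randall, {\it Destabilizing divergences in supergravity theories at two loops}, hep-ph/9505244.

\bibitem{Michinobu} Y.~Michinobu, {\it Kaluza-Klein tower thresholds and scheme dependence of the species scale}, arXiv:2607.04602.

\bibitem{CCQ} M.~Cicoli, J.~P.~Conlon and F.~Quevedo, {\it Systematics of string loop corrections in type IIB Calabi-Yau flux compactifications}, arXiv:0708.1873.

\bibitem{BCOV} M.~Bershadsky, S.~Cecotti, H.~Ooguri and C.~Vafa, {\it Holomorphic anomalies in topological field theories}, hep-th/9302103.

\bibitem{EKN} J.~R.~Ellis, C.~Kounnas and D.~V.~Nanopoulos, {\it No scale supergravity models with a Planck mass gravitino}, Phys.\ Lett.\ B {\bf 143} (1984) 410.

\bibitem{HK} M.~Haack and J.~U.~Kang, {\it Field redefinitions and K\"ahler potential in string theory at 1-loop}, arXiv:1805.00817.

\bibitem{GRS} M.~G\'omez-Reino and C.~A.~Scrucca, {\it Locally stable non-supersymmetric Minkowski vacua in supergravity}, hep-th/0602246.

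\bibitem{CFI} P.~G.~C\'amara, A.~Font and L.~E.~Ib\'a\~nez, {\it Fluxes, moduli fixing and MSSM-like vacua in a simple IIA orientifold}, hep-th/0506066.

\bibitem{MS} F.~Marchesano and G.~Shiu, {\it Building MSSM flux vacua}, hep-th/0409132.

\end{thebibliography}

\end{document}
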